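\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hg}{\widehat{\gamma}}
\newcommand{\ho}{\widehat{\omega}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\title{Optimal Backward Error Bounds for Block Kronecker Linearizations of Matrix Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

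\begin{document}
\maketitle

\begin{abstract}
We determine how far a block Kronecker pencil can be perturbed while remaining a strong linearization of a matrix polynomial, and by what factor the perturbation is amplified when it is mapped back to the polynomial. The bounds hold for finite perturbations and for regular and singular polynomials. They are optimal, up to absolute constants, simultaneously in the grade $d$, the shape of the pencil, and the norms of the polynomial and of the $(1,1)$-block. This sharpens the main theorem of Dopico, Lawrence, P\'erez, and Van Dooren. For Fiedler pencils we reduce their relative backward error constant from order $d^3$ to order $d^2$, and to order $d^{3/2}$ if the polynomial is scaled to have norm $d^{-1/2}$. No choice of block Kronecker pencil and of scalar multiple of the polynomial can guarantee a smaller order. The upper bound for general pencils also holds in structure-preserving form.
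\end{abstract}

\section{Introduction}
Matrix polynomials model vibrating structures and linear control systems \cite{TM}. Much of the behavior of these models is encoded in the complete eigenstructure of the polynomial, that is, in its finite and infinite elementary divisors and its left and right minimal indices. For an $m\times n$ polynomial $P(\la)$ of grade $d$, this information is normally computed by running the QZ algorithm or the staircase algorithm \cite{VD} on a strong linearization $\cL(\la)$. The output is exact for a pencil $\cL+\Delta\cL$ that has lost the block pattern of $\cL$. A \emph{global} backward error analysis must therefore answer two questions. How large may $\Delta\cL$ be if $\cL+\Delta\cL$ is still to linearize a polynomial $P+\Delta P$, with the same rule for recovering minimal indices? And how large must $\Delta P$ be?

First order analyses were given for Frobenius companion pencils in \cite{VDD}, and for companion and Fiedler matrices of scalar polynomials in \cite{EM,DDP}. The best general result known to us is due to Dopico, Lawrence, P\'erez, and Van Dooren \cite{DLPV}. Their block Kronecker pencils depend on two integers $\e,\eta$ with $\e+\eta+1=d$ and on a pencil $M(\la)$, and they include all Fiedler pencils up to permutations. Put
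\begin{equation}\label{eq:par}
k=\min\{\e,\eta\},\qquad \mu=\|M\|_F,\qquad \nu=\|P\|_F,\qquad \delta=\|\Delta\cL\|_F .
\end{equation}
Then \cite[Theorem 5.21]{DLPV} provides a $\Delta P$ with
\begin{equation}\label{eq:old}
\|\Delta P\|_F\le 14\,d^{5/2}(1+\mu+\mu^2)\,\delta
\qquad\text{if}\qquad
\delta<\frac{(\sqrt2-1)^2}{d^{5/2}(1+\mu)} .
\end{equation}
For $k=0$, \cite[Theorem 5.22]{DLPV} gives the factor $2d(1+\mu)$ if $\delta<1/(2d^{3/2})$. These results lead to the recommendation $\mu\approx\nu=1$, under which relative errors grow by at most $O(d^3\sqrt{m+n})$ \cite[Corollary 5.24]{DLPV}.

That analysis has since been adapted to structured pencils \cite{DPV}, to vector spaces of linearizations of rectangular polynomials \cite{DB}, and, to first order, to rational matrices \cite{DQV}. An iteration that computes $\Delta P$ for the first companion form appears in \cite{Dm}. Local analyses, such as \cite{Ti} and the recent \cite{Pe}, treat a different problem, since they allow a different $\Delta P$ for each eigenpair. As far as we know, the orders in \eqref{eq:old} have been neither improved nor shown to be necessary.

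In this paper we answer both questions up to absolute constants. Define
\begin{equation}\label{eq:K}
\cK=(1+2k\mu)\left(\sqrt{k+1}+d\,\nu+(k+1)^{3/2}\mu\right).
\end{equation}
Theorem \ref{thm:main} replaces \eqref{eq:old} by
\begin{equation}\label{eq:new}
\|\Delta P\|_F\le 6\,\cK\,\delta
\qquad\text{if}\qquad
\delta\le\frac{1}{12\,d\,(1+2k\mu)} .
\end{equation}
This implies \eqref{eq:old} for all values of the parameters. Theorem \ref{thm:opt} shows that neither the factor nor the radius in \eqref{eq:new} can be improved by more than an absolute constant, for any $\e,\eta,m,n,\mu,\nu$.

We also solve the problem within the class of pencils of \emph{companion type}, in which each coefficient of $P$ appears once, as happens for Fiedler pencils. The table lists the worst-case orders of the relative error growth and of the radius, for fixed $m$ and $n$. The orders in its last four rows are sharp.
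\begin{center}
\begin{tabular}{llccc}
\hline
 & pencils & $\|P\|_F$ & growth & radius\\ \hline
\cite{DLPV} & $\mu=\nu$, including Fiedler & $1$ & $d^3$ & $d^{-5/2}$\\
this paper & $\mu=\nu$ & $1$ & $d^3$ & $d^{-2}$\\
 & $\mu=\nu$ & $1/(k+1)$ & $d^2$ & $d^{-1}$\\
 & companion type & $1$ & $d^2$ & $d^{-3/2}$\\
 & companion type & $d^{-1/2}$ & $d^{3/2}$ & $d^{-1}$\\ \hline
\end{tabular}
\end{center}
Thus the usual normalization $\|P\|_F=1$ is not the best one in general. Theorem \ref{thm:univ} shows that the growth $d^{3/2}$ cannot be avoided by any block Kronecker pencil. All our lower bounds concern worst-case perturbations, and we do not claim that the rounding errors of a particular algorithm attain them.

Section \ref{sec:basic} fixes the notation. Section \ref{sec:upper} proves the upper bounds and Section \ref{sec:lower} is devoted to their optimality. Section \ref{sec:concl} contains the conclusions. Two technical arguments are deferred to the appendices.

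\section{Basic concepts, auxiliary results, and notation}\label{sec:basic}
The field is $\mathbb{R}$ or $\mathbb{C}$. A matrix polynomial of \emph{grade} $g$ is one of degree at most $g$, and a pencil has grade $1$. We often omit the variable $\la$. Entries and blocks are numbered from $0$. Let
\[
L_\ell(\la)=\begin{bmatrix}-1&\la\\&\ddots&\ddots\\&&-1&\la\end{bmatrix}\quad(\text{size }\ell\times(\ell+1)),
\qquad
\Lambda_\ell(\la)=[\la^\ell,\dots,\la,1]^T ,
\]
so that $L_\ell\Lambda_\ell=0$. Fix $m,n\ge1$ and $\e,\eta\ge0$ with $d=\e+\eta+1\ge2$, and put
\[
K_1=L_\e\otimes I_n,\quad K_2=L_\eta\otimes I_m,\quad N_1=\Lambda_\e\otimes I_n,\quad N_2=\Lambda_\eta\otimes I_m,\quad a=\e+1,\quad b=\eta+1 .
\]
Let $M=\la M_1+M_0$ consist of $b\times a$ blocks $M_{ij}=\la[M_1]_{ij}+[M_0]_{ij}$ of size $m\times n$. Then
\begin{equation}\label{eq:L}
\cL=\begin{bmatrix}M&K_2^T\\K_1&0\end{bmatrix}
\quad\text{is a \emph{block Kronecker pencil} of}\quad P=N_2^TMN_1=\sum_{i=0}^dP_i\la^i .
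\end{equation}

A pencil is a linearization of $Q$ if it is unimodularly equivalent to $I\oplus Q$. It is a strong linearization if the same relation also holds between the reversals. We say that a pencil of the size of $\cL$ \emph{represents} an $m\times n$ polynomial $Q$ of grade $d$ if it is a strong linearization of $Q$ and its right and left minimal indices are those of $Q$ increased by $\e$ and $\eta$, respectively. This property is preserved by strict equivalence of the pencil and by multiplication of $Q$ by a nonzero scalar. If $\mathcal{A}$ represents $Q$, then
\begin{equation}\label{eq:rank}
\rank\mathcal{A}(z)=\rank Q(z)+\e n+\eta m\qquad\text{for all }z\in\mathbb{C}.
\end{equation}

\begin{theorem}[{\cite[Theorem 4.2]{DLPV}}]\label{thm:lin}
The pencil $\cL$ in \eqref{eq:L} represents $P$.
\end{theorem}

\begin{definition}
The \emph{backward error} $\beta(\Delta\cL)$ is the infimum of $\|\Delta P\|_F$ over all $\Delta P$ such that $\cL+\Delta\cL$ represents $P+\Delta P$. It is $\infty$ if there is no such $\Delta P$. The \emph{amplification factor} and the \emph{radius} of $\cL$ are
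\[
\kappa(\cL)=\limsup_{\Delta\cL\to0}\frac{\beta(\Delta\cL)}{\|\Delta\cL\|_F},
\qquad
\rho(\cL)=\inf\{\|\Delta\cL\|_F:\beta(\Delta\cL)=\infty\}.
\]
\end{definition}

The relative error growth is $\kappa(\cL)\|\cL\|_F/\|P\|_F$, where $\|\cL\|_F^2=\mu^2+2(\e n+\eta m)$.

We call $\cL$ of \emph{companion type} if each $P_i$ occupies one block of $M_0$ or $M_1$ and all other blocks are zero. A special case is a \emph{staircase pencil}. Here $\la P_d+P_{d-1},P_{d-2},\dots,P_0$ are placed along a path from block $(0,0)$ to block $(\eta,\e)$ of $M$, each step of which goes down or to the right. Every Fiedler pencil is a staircase pencil up to permutations \cite[Section 4]{DLPV}.

Transposition exchanges $(\e,n)$ with $(\eta,m)$ and changes none of the quantities we study. \emph{In all proofs and auxiliary results we therefore assume $\eta\le\e$.} Thus $b=k+1\le a$ and $d/2\le a\le d$.

\subsection{Norms of matrix polynomials}
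For $A(\la)=\sum_iA_i\la^i$ we use
\[
\|A\|_F^2=\sum_i\|A_i\|_F^2=\frac1{2\pi}\int_0^{2\pi}\|A(e^{\mathrm{i}\theta})\|_F^2\,d\theta,
\qquad
\|A\|_\infty=\max_{|z|=1}\|A(z)\|_2 .
\]
Values on the unit circle were used to bound backward errors of scalar polynomials in \cite{NRV}. The integral formula and the Cauchy--Schwarz inequality give, for $A$ of grade $g$,
\[
\|AB\|_F\le\min\{\|A\|_\infty\|B\|_F,\ \|A\|_F\|B\|_\infty\},
\qquad
\|A\|_\infty\le\sqrt{g+1}\,\|A\|_F .
\]
We use these facts without comment. For a pencil $E$ of suitable size we also have
\begin{equation}\label{eq:EN}
\|EN_i\|_F\le\sqrt2\,\|E\|_F,\qquad \|N_2^TEN_1\|_F\le\sqrt{2b}\,\|E\|_F .
\end{equation}
Indeed, each coefficient of the product is a sum of at most $2$ block columns, respectively $2b$ blocks, of the coefficients of $E$, and each of these is used once. In particular, $\nu\le\sqrt{2(k+1)}\,\mu$ always holds.

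We will need to measure some matrices block by block. If $B$ has $a$ block rows $B^{(j)}$ of height $n$, or $b$ block rows $B^{(j)}$ of height $m$, put
\[
|B|_F=\max_j\|B^{(j)}\|_F,\qquad |B|_\infty=\max_j\|B^{(j)}\|_\infty .
\]
Note that $|N_i|_\infty=1$, and that $|B|_\infty\le|B|_F$ for constant $B$.

\begin{definition}
A number $\gamma$ is \emph{admissible} for $M$ if, for all matrix polynomials $A$ with $bm$ rows and $B$ with $an$ rows,
\[
\|A^TMB\|_F\le\gamma\,\min\{|A|_F|B|_\infty,\ |A|_\infty|B|_F\}.
\]
\end{definition}

\begin{lemma}\label{lem:adm}
Both $\sqrt{2ab}\,\|M\|_F$ and $\sum_{i,j}\|M_{ij}\|_\infty$ are admissible for $M$. If $\gamma$ and $\gamma'$ are admissible for $M$ and $M'$, then $\gamma+\gamma'$ is admissible for $M+M'$.
\end{lemma}
\begin{proof}
For the first number use $\|M\|_\infty\le\sqrt2\|M\|_F$ together with $\|A\|\le\sqrt b\,|A|$ and $\|B\|\le\sqrt a\,|B|$, which hold for both norms. The other claims follow from the triangle inequality.
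\end{proof}

\section{Backward error analysis of block Kronecker pencils}\label{sec:upper}
We keep the three-step plan of \cite[Section 5]{DLPV}. The first step restores the zero block, the second treats the off-diagonal blocks, and the third bounds $\Delta P$. As in the first order analyses \cite{VDD,DQV}, we return to the exact block structure by strict equivalence. The gain comes from solving the linear equations of the first two steps explicitly and estimating the solutions block by block, which retains information that a smallest singular value does not.

\medskip\noindent\textbf{Initial data.}
We are given $\cL$ as in \eqref{eq:L}, a number $\gamma$ admissible for $M$, and a pencil
\[
\Delta\cL=\begin{bmatrix}\Delta_{11}&\Delta_{12}\\\Delta_{21}&\Delta_{22}\end{bmatrix}
\]
of norm $\delta$, partitioned like $\cL$. In the first two steps we assume
\begin{equation}\label{eq:omega}
\omega:=(a+\sqrt{ak}\,\gamma)\,\delta\le\tfrac1{12}.
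\end{equation}
By Lemma \ref{lem:adm}, $\hg=\gamma+\sqrt{2ab}\,\delta$ is admissible for $\hM=M+\Delta_{11}$. Moreover,
\begin{equation}\label{eq:homega}
\ho:=(a+\sqrt{ak}\,\hg)\,\delta\le\omega+\sqrt2\,(a\delta)^2\le\tfrac65\,\omega\le\tfrac1{10}.
\end{equation}

\subsection{First step: restoring the zero block}
\begin{lemma}\label{lem:syl}
Let $k\ge1$. For each $\e n\times km$ pencil $H=\la H_1+H_0$ there are constant matrices $C,D$, depending linearly on $H$, such that $CK_2^T+K_1D=H$ and
\[
|C^T|_F,\ |D|_F\le\sqrt{2k}\,\|H\|_F,\qquad \|C\|_F,\ \|D\|_F\le\sqrt2\,k\,\|H\|_F .
\]
\end{lemma}
\begin{proof}
In blocks of size $n\times m$, the equation reads
\[
C_{ij}+D_{ij}=-[H_0]_{ij},\qquad C_{i,j+1}+D_{i+1,j}=[H_1]_{ij}\qquad(0\le i<\e,\ 0\le j<k).
\]
Regard blocks of $H$ outside this range as zero, and define
\[
C_{ij}=\sum_{s=1}^{j}\left([H_1]_{i+s-1,\,j-s}+[H_0]_{i+s,\,j-s}\right),\qquad D_{ij}=-C_{ij}-[H_0]_{ij}.
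\]
For $i=\e$ both expressions vanish. The identity $C_{i,j+1}=[H_1]_{ij}+[H_0]_{i+1,j}+C_{i+1,j}$ shows that the equations hold.

Let $h_t^2=\sum_{r+s=t}\|[H_0]_{rs}\|_F^2+\sum_{r+s=t-1}\|[H_1]_{rs}\|_F^2$, so that $\sum_th_t^2=\|H\|_F^2$. Each of $C_{ij}$ and $-D_{ij}$ is a sum of at most $2k$ distinct blocks counted in $h_{i+j}^2$, so its squared norm is at most $2k\,h_{i+j}^2$. Hence every block row and every block column of $C$ and $D$ has squared norm at most $2k\|H\|_F^2$. Finally, $C$ and $D$ each have at most $k$ nonzero block columns.
\end{proof}

\begin{proposition}\label{prop:one}
Under \eqref{eq:omega}, there are constant matrices $C,D$ with
\begin{equation}\label{eq:CD}
|C^T|_F,\ |D|_F\le2\sqrt k\,\delta,\qquad \|C\|_F,\ \|D\|_F\le2k\delta,
\end{equation}
such that, with $E_1=\Delta_{21}+C\hM$ and $E_2=\Delta_{12}^T+D^T\hM^T$,
\begin{equation}\label{eq:step1}
\begin{bmatrix}I&0\\C&I\end{bmatrix}(\cL+\Delta\cL)\begin{bmatrix}I&D\\0&I\end{bmatrix}
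=\begin{bmatrix}\hM&(K_2+E_2)^T\\K_1+E_1&0\end{bmatrix}.
\end{equation}
\end{proposition}
\begin{proof}
If $k=0$, then $D$ is empty and we take $C=0$. Let $k\ge1$. For $\|H\|_F\le\sqrt2\,\delta$, the matrices of Lemma \ref{lem:syl} satisfy \eqref{eq:CD}. The $(2,2)$-block on the left of \eqref{eq:step1} is $H-\Psi(H)$, where
\[
\Psi(H)=-\Delta_{22}-C\Delta_{12}-\Delta_{21}D-C\hM D .
\]
By \eqref{eq:CD}, admissibility, and \eqref{eq:homega},
\[
\|\Psi(H)\|_F\le\delta+4k\delta^2+4k\hg\delta^2\le(1+4\ho)\,\delta\le\sqrt2\,\delta .
\]
So the continuous map $\Psi$ sends a closed ball into itself, and it has a fixed point by Brouwer's theorem. The other three blocks of \eqref{eq:step1} follow by multiplication.
\end{proof}

\subsection{Second step: restoring the Kronecker blocks}
\begin{lemma}\label{lem:S}
Let $\ell\ge1$, and let $G$ have grade $\ell+1$ and block rows $G^{(0)},\dots,G^{(\ell-1)}$ of height $r$. Let $\Pi_-$ and $\Pi_+$ keep the terms of degree $\le\ell$ and $>\ell$, respectively. The formula
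\[
\la^iR^{(i)}=\Pi_+\sum_{j<i}\la^jG^{(j)}-\Pi_-\sum_{j\ge i}\la^jG^{(j)}\qquad(0\le i\le\ell)
\]
defines a matrix polynomial $R=\cS(G)$ of grade $\ell$ with $(L_\ell\otimes I_r)R=G$. Moreover,
\[
\|R^{(i)}\|_F\le\|J_iG\|_F\le\sqrt\ell\,\|G\|_F,
\quad\text{where}\quad
J_i=\begin{bmatrix}1&\cdots&\la^{i-1}&0&\cdots&0\\0&\cdots&0&\la^i&\cdots&\la^{\ell-1}\end{bmatrix}\otimes I_r .
\]
\end{lemma}
\begin{proof}
The first term contains only degrees in $[\ell+1,\ell+i]$, and the second only degrees in $[i,\ell]$. Hence $R^{(i)}$ is a polynomial of grade $\ell$. The two terms are orthogonal, which gives $\|R^{(i)}\|_F\le\|J_iG\|_F$, and $\|J_i\|_\infty\le\sqrt\ell$. Subtracting consecutive formulas yields $\la^{i+1}R^{(i+1)}-\la^iR^{(i)}=\la^iG^{(i)}$, which is the required equation.
\end{proof}

The key property of $J_i$ is that $\|J_iX\|_F=\|X\|_F$ for every \emph{constant} matrix $X$. Because of it, the perturbation $C\hM$ created in the first step does not incur the factor $\sqrt\ell$.

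\begin{proposition}\label{prop:two}
Under \eqref{eq:omega}, there are nonsingular constant matrices $W_i,T_i$ such that
\[
(K_i+E_i)W_i=T_iK_i,\qquad\|W_i-I\|_F\le3\omega,\qquad\|T_i-I\|_F\le6\omega\qquad(i=1,2).
\]
The polynomials $R_i=(W_i-I)N_i$ satisfy
\begin{equation}\label{eq:R}
R_i=\cS(-E_iW_iN_i),\qquad |R_i|_F\le3\omega/\sqrt a,\qquad |N_i+R_i|_\infty\le\tfrac54 .
\end{equation}
If $k=0$, we understand that $W_2=I_m$, $R_2=0$, and $T_2$ is empty.
\end{proposition}
\begin{proof}
Let $\mathcal{B}$ be the compact convex set of $an\times n$ polynomials $R$ of grade $\e$ with $\sqrt a\,|R|_F\le3\omega$. For $R\in\mathcal{B}$, both $\|R\|_F$ and $|R|_\infty$ are at most $3\omega\le\frac14$. Also $N_1+R=WN_1$ for a unique constant matrix $W$, and $\|W-I\|_F=\|R\|_F$. By \eqref{eq:EN},
\[
\|J_j\Delta_{21}WN_1\|_F\le\sqrt a\cdot\tfrac54\sqrt2\,\delta .
\]
Since $|(J_jC)^T|_F=|C^T|_F$, admissibility gives
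\[
\|J_jC\hM(N_1+R)\|_F\le\hg\,|C^T|_F\,|N_1+R|_\infty\le\tfrac52\sqrt k\,\hg\,\delta .
\]
Therefore $\sqrt a\,|\cS(-E_1(N_1+R))|_F\le\frac52\ho\le3\omega$. The affine map $R\mapsto\cS(-E_1(N_1+R))$ thus sends $\mathcal{B}$ into itself and has a fixed point $R_1$. Let $W_1$ be the associated matrix.

By Lemma \ref{lem:S}, the pencil $X+\la Y:=(K_1+E_1)W_1$ annihilates $N_1$. Comparing coefficients, its block columns satisfy $Y_0=0$, $X_\e=0$, and $X_j=-Y_{j+1}$. Hence it equals $T_1K_1$ with $T_1=[Y_1,\dots,Y_\e]$. Setting $\la=0$ gives
\[
(T_1-I)K_1(0)=K_1(0)(W_1-I)+E_1(0)W_1,\qquad K_1(0)=[-I,\ 0].
\]
Admissibility with $B=I$ yields $\|E_1\|_F\le\delta+2\sqrt k\,\hg\delta\le2\ho$. So $\|T_1-I\|_F\le3\omega+\frac52\ho\le6\omega\le\frac12$. In particular, $W_1$ and $T_1$ are nonsingular.

For $i=2$, replace $(\Delta_{21},C,\hM)$ by $(\Delta_{12}^T,D^T,\hM^T)$ and use $bm\times m$ polynomials of grade $k$, with the same constraint $\sqrt a\,|R|_F\le3\omega$. Admissibility is invariant under transposition and $b\le a$, so every estimate above remains valid.
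\end{proof}

\subsection{Third step: bounding the perturbation of the matrix polynomial}
Multiply \eqref{eq:step1} by $W_2^T\oplus T_1^{-1}$ on the left and by $W_1\oplus T_2^{-T}$ on the right. This shows that $\cL+\Delta\cL$ is strictly equivalent to the block Kronecker pencil with $(1,1)$-block $W_2^T\hM W_1$. By Theorem \ref{thm:lin}, it represents $P+\Delta P$, where
\begin{equation}\label{eq:DP}
\Delta P=N_2^TMR_1+R_2^TMW_1N_1+N_2^TW_2^T\Delta_{11}W_1N_1 .
\end{equation}
Since $\|W_i\|_2\le\frac54$, it follows from \eqref{eq:EN} that
\begin{equation}\label{eq:third}
\|N_2^TW_2^T\Delta_{11}W_1N_1\|_F\le\tfrac{25}{16}\sqrt{2b}\,\delta\le3\sqrt b\,\delta .
\end{equation}
The next lemma, proved in Appendix \ref{app:abel}, separates the roles of $\nu$ and $\mu$ in the first term.

\begin{lemma}\label{lem:abel}
If $R=\cS(G)$, with $\ell=\e$ and $r=n$, then $\|N_2^TMR\|_F\le(2a\nu+b^{3/2}\mu)\|G\|_F$.
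\end{lemma}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\cL$ be a block Kronecker pencil of $P$, let $\Delta\cL$ be any pencil of the same size, and use the notation \eqref{eq:par} and \eqref{eq:K}.
\begin{enumerate}
\item[\rm(a)] If $\delta\le1/(12\,d\,(1+2k\mu))$, then $\cL+\Delta\cL$ is strictly equivalent to a block Kronecker pencil of a polynomial $P+\Delta P$ of grade $d$ with
\[
\|\Delta P\|_F\le6\,\cK\,\delta .
\]
In particular, it is a strong linearization of $P+\Delta P$, and its right and left minimal indices are those of $P+\Delta P$ increased by $\e$ and $\eta$.
\item[\rm(b)] Without any restriction on $\delta$, either $\cL+\Delta\cL$ represents no polynomial at all, or $\beta(\Delta\cL)\le12\,\cK\,\delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Take $\gamma=\sqrt{2ab}\,\mu$. Since $2kb\le4k^2$, we have $\omega\le d(1+2k\mu)\delta$, and \eqref{eq:omega} holds. By \eqref{eq:CD} and $2k\delta\le\frac16$,
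\[
\|E_i\|_F\le\delta+2k\delta(\mu+\delta)\le\tfrac76(1+2k\mu)\,\delta .
\]
Hence, by \eqref{eq:EN},
\[
\|E_iW_iN_i\|_F\le\tfrac54\sqrt2\,\|E_i\|_F\le\tau:=2.1\,(1+2k\mu)\,\delta .
\]
By \eqref{eq:R} and Lemma \ref{lem:abel}, the first term of \eqref{eq:DP} has norm at most $(2d\nu+b^{3/2}\mu)\tau$. For the second term, Lemma \ref{lem:S} and \eqref{eq:EN} give
\[
\|R_2\|_\infty\le\sqrt b\,\|R_2\|_F\le b\,|R_2|_F\le b^{3/2}\tau,\qquad \|MW_1N_1\|_F\le1.8\,\mu .
\]
Together with \eqref{eq:third}, this yields $\|\Delta P\|_F\le3\sqrt b\,\delta+(2d\nu+2.8\,b^{3/2}\mu)\tau\le6\cK\delta$.

(b) By (a), we may assume $12d(1+2k\mu)\delta>1$, and then $\nu\le12\cK\delta$. If $\cL+\Delta\cL$ represents $Q$, it represents $tQ$ for all $t\ne0$. Letting $t\to0$ gives $\beta(\Delta\cL)\le\nu$.
\end{proof}

\begin{remark}
Since $2k\le d-1$, the radius in (a) exceeds the one in \eqref{eq:old} by a factor of at least $0.48\,d^{3/2}/(d-1)>1$. Since also $\nu\le\sqrt{d+1}\,\mu$,
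\[
6\cK\le12\sqrt d\,(1+d\mu)^2\le12\,d^{5/2}(1+\mu+\mu^2).
\]
So Theorem \ref{thm:main} contains \eqref{eq:old}. It also identifies the right scaling. Multiplying $M$ by a scalar leaves $\mu/\nu$ fixed, and $\cK/\nu\ge d+(k+1)^{3/2}\mu/\nu$ always. The choice $\mu=1/(k+1)$ attains this value up to a factor $6$, and it allows all $\delta\le1/(36d)$.
\end{remark}

When $M$ has few nonzero blocks, the same construction gives more.

\begin{theorem}\label{thm:gamma}
Let $\gamma$ be admissible for $M$. If $\delta\le1/(12(d+\sqrt{dk}\,\gamma))$, then the conclusions of Theorem \ref{thm:main}(a) hold with the bound
\[
\|\Delta P\|_F\le\left(3\sqrt{k+1}+7\sqrt d\,\gamma+7\sqrt k\,\gamma^2\right)\delta .
\]
\end{theorem}
\begin{proof}
Condition \eqref{eq:omega} holds. By admissibility and \eqref{eq:R}, the norms of the first two terms of \eqref{eq:DP} add up to at most
$(1+\frac54)\,3\gamma\omega/\sqrt a=\frac{27}4\gamma(\sqrt a+\sqrt k\,\gamma)\delta$. Now add \eqref{eq:third}.
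\end{proof}

\begin{corollary}\label{cor:comp}
Let $\cL$ be of companion type, or any Fiedler pencil, and put
\[
\cK_c=\sqrt{k+1}+d\,\nu\,(1+\sqrt k\,\nu).
\]
If $\delta\le1/(15\,d\,(1+\sqrt k\,\nu))$, then $\cL+\Delta\cL$ represents a polynomial $P+\Delta P$ with $\|\Delta P\|_F\le11\,\cK_c\,\delta$. In particular, if $\|P\|_F=d^{-1/2}$ and $\delta\le1/(26d)$, then
\[
\frac{\|\Delta P\|_F}{\|P\|_F}\le43\,d^{3/2}\sqrt{\max\{m,n\}}\ \frac{\|\Delta\cL\|_F}{\|\cL\|_F}.
\]
\end{corollary}
\begin{proof}
Permutations do not affect the statement. We have $\sum\|M_{ij}\|_\infty\le\sum\|P_i\|_2\le\sqrt{3d/2}\,\nu$, so we may take $\gamma=\sqrt{3d/2}\,\nu$ in Theorem \ref{thm:gamma}. If $\nu=d^{-1/2}$, then $\sqrt k\,\nu\le1/\sqrt2$, so $11\cK_c/\nu\le30d$. Moreover, $\|\cL\|_F^2\le2d\max\{m,n\}$.
\end{proof}

\subsection{Structure-preserving perturbations}
The argument also applies to the symmetric, alternating, and palindromic settings studied in \cite{DPV}. Let $\star$ denote transposition or conjugate transposition of the coefficients. For $A$ of grade $g$, let $A^\circ$ be a fixed one of $A^\star(\la)$, $A^\star(-\la)$, and $\la^gA^\star(1/\la)$. With grades added in products, $(AB)^\circ=B^\circ A^\circ$. Fix $s=\pm1$, let $m=n$ and $\e=\eta=k$, and write $K=K_1$, $N=N_1$.

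\begin{theorem}\label{thm:struct}
Let $\cL=\left[\begin{smallmatrix}M&sK^\circ\\K&0\end{smallmatrix}\right]$ with $M^\circ=sM$, and let $P=N^\circ MN$. If $\Delta\cL^\circ=s\Delta\cL$ and $\delta\le1/(12d(1+2k\mu))$, then $\cL+\Delta\cL$ represents a polynomial $P+\Delta P$ with $\Delta P^\circ=s\Delta P$ and $\|\Delta P\|_F\le6\cK\delta$.
\end{theorem}
\begin{proof}
There are signed block permutation matrices $U,V$ with $N^\circ=N^TU$ and $U(sK^\circ)V=K^T$. In the three cases, $U$ is the identity, the alternating sign matrix, and the block reversal matrix. Hence every pencil of the stated form is strictly equivalent to a block Kronecker pencil, and it represents $N^TUMN=N^\circ MN$.

Lemma \ref{lem:syl}, applied to $HV$, gives $C',D'$ such that $C_0=C'U$ and $D_0=D'V^T$ solve $sC_0K^\circ+KD_0=H$. If $H^\circ=sH$, then $(D_0^\star,C_0^\star)$ is another solution. So is the average $C=(C_0+D_0^\star)/2$, $D=C^\star$, and it obeys the bounds of the lemma. With this choice $\Psi$ preserves the real subspace $\{H:H^\circ=sH\}$. Thus Proposition \ref{prop:one} holds with $D=C^\star$, $\gamma=\sqrt{2ab}\,\mu$, and $(1,2)$-block $s(K+E_1)^\circ$.

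Apply Proposition \ref{prop:two} to the $(2,1)$-block. A $\star$-congruence with $W_1^\star\oplus T_1^{-1}$ gives a pencil of the stated form with $(1,1)$-block $W_1^\star\hM W_1$. Hence $\Delta P^\circ=s\Delta P$, and
\[
\Delta P=N^T(UM)R_1+R_1^\circ MW_1N+N^TUW_1^\star\Delta_{11}W_1N .
\]
Since $\|R_1^\circ\|_\infty=\|R_1\|_\infty$, the three terms obey the estimates in the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Optimality of the bounds}\label{sec:lower}
A lower bound must hold for every polynomial represented by $\cL+\Delta\cL$, not only for the one constructed above. We achieve this through \eqref{eq:rank}.

Let $S(\la)$ be a real $b\times a$ pencil and $p=\Lambda_\eta^TS\Lambda_\e$. Let $\cL_S$ be the pencil \eqref{eq:L} whose block $M_{ij}$ has $S_{ij}$ in its upper left entry and zeros elsewhere. Then $\|M\|_F=\|S\|_F$ and $P=p\oplus0$. For $x\in\mathbb{R}^{\ell+1}$ with zero sum, let $\Sigma x\in\mathbb{R}^\ell$ have entries $x_0+\dots+x_i$, so that
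\begin{equation}\label{eq:sum}
x+L_\ell(1)^T\Sigma x=0 .
\end{equation}
We write $\one$ for a vector of ones and $u=(j-\e/2)_{j=0}^{\e}$. Part (a) of the next lemma compares the backward errors of a single eigenvalue, in the manner of \cite{Ti}.

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item[\rm(a)] Suppose that $p\ne0$ and $p(1)=0$. Put $\xi=\Sigma(S(1)\one)$ and $\zeta=\Sigma(S(1)^T\one)$. Then
\[
\kappa(\cL_S)^2\ge\left(1+\|\xi\|_2^2/a\right)\left(b+\|\zeta\|_2^2\right).
\]
\item[\rm(b)] Suppose that $S(1)\one=0$ and $\one^TS(1)u=0$. Put $v=\Sigma(S(1)u)$. Then
\[
\rho(\cL_S)^{-2}\ge a^2/12+\|v\|_2^2/a .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Up to permutations, $\cL_S$ is the direct sum of the $d\times d$ pencil $F=\left[\begin{smallmatrix}S&L_\eta^T\\L_\e&0\end{smallmatrix}\right]$ and a pencil of rank $\e(n-1)+\eta(m-1)$ at every point. We perturb only $F$.

(a) Deleting row $\eta$ and column $\e$ of $F$ leaves a minor equal to $\pm1$. Replace column $\e$ by the combination of the first $a$ columns with weights $\Lambda_\e$, and then row $\eta$ by the combination of the first $b$ rows with weights $\Lambda_\eta$. The result is block antitriangular, and it shows that $\det F=\pm p$.

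By \eqref{eq:sum}, $x=[\one;\xi]$ and $y=[\one;\zeta]$ satisfy $F(1)x=0$ and $y^TF(1)=0$. In view of the minor above, $\adj F(1)=\pm xy^T$.

Let $z\ne1$ be real and close to $1$. There is a real matrix $E$ such that $F(z)+E$ is singular and
\[
\|E\|_F=\sigma_{\min}(F(z))=|p(z)|/\|\adj F(z)\|_2 .
\]
Perturb $F$ by $(1+z\la)E/(1+z^2)$, whose norm is $\|E\|_F/\sqrt{1+z^2}$. By \eqref{eq:rank}, every polynomial $P+\Delta P$ represented by the perturbed pencil vanishes at $z$. Hence $\|\Delta P\|_F\ge|p(z)|/\|\Lambda_d(z)\|_2$. Letting $z\to1$ gives
\[
\kappa(\cL_S)^2\ge\frac2{d+1}\,\|x\|_2^2\,\|y\|_2^2\ge\frac1a\,(a+\|\xi\|_2^2)(b+\|\zeta\|_2^2).
\]

(b) The vectors $x=[\one;0]$ and $x'=[u;v]$ are orthogonal. They satisfy $F(1)x=0$ and, by \eqref{eq:sum}, $F(1)x'=[0;\one]$. The constant perturbation $-F(1)x'x'^T/\|x'\|_2^2$ has norm $\sqrt\e/\|x'\|_2$ and makes both of them null vectors. The whole perturbed pencil then has rank less than $\e n+\eta m$ at $1$, so it represents no polynomial. Finally, $\|u\|_2^2=\e a(a+1)/12$.
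\end{proof}

Appendix \ref{app:ex} proves the next two theorems by applying Lemma \ref{lem:test} to explicit pencils. The restriction on $\nu$ in the first one is satisfied by every block Kronecker pencil with $P\ne0$.

\begin{theorem}\label{thm:opt}
Fix $\e,\eta,m,n$ and numbers $0<\nu\le\sqrt{2(k+1)}\,\mu$, and define $\cK$ by \eqref{eq:K}. Among the real block Kronecker pencils with $\|M\|_F\le\mu$ and $\|P\|_F\le\nu$ there are $\cL$ and $\cL'$ such that
\[
\kappa(\cL)\ge\frac{\cK}{600},\qquad \rho(\cL')\le\frac{290}{d\,(1+2k\mu)} .
\]
If $k\ge1$ and $\nu\le\sqrt{(k+1)/2}\,\mu$, which includes $\nu=\mu$, then both pencils can be chosen with $\|M\|_F=\mu$ and $\|P\|_F=\nu$.
\end{theorem}

\begin{theorem}\label{thm:optc}
Fix $\e,\eta,m,n$ with $d\ge4$, and $\nu>0$. Among the real staircase pencils with $\|P\|_F=\nu$ there are $\cL$ and $\cL'$ such that
\[
\kappa(\cL)\ge\frac{\cK_c}{55},\qquad \rho(\cL')\le\frac{60}{d\,(1+\sqrt k\,\nu)} .
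\]
\end{theorem}

\begin{remark}
The lower bounds on $\kappa$ are not caused by the rank deficiency of $p\oplus0$. Add $0\oplus\Theta$ to $M_{\eta\e}$, where $\Theta$ is constant, of full rank, and arbitrarily small. Then $P=p\oplus\Theta$, which is regular if $m=n$. In the proof of Lemma \ref{lem:test}(a), $(P+\Delta P)(z)$ must now be rank deficient. So $\|\Delta P(z)\|_2\ge\sigma_{\min}(P(z))=|p(z)|$ for $z$ near $1$, and the same bound follows.
\end{remark}

Finally, we show that a better choice of $\e$, $\eta$, $M$, and the scalar multiple of $P$ cannot lower the exponent $3/2$ in Corollary \ref{cor:comp}.

\begin{theorem}\label{thm:univ}
Let $p=t\sum_{0\le2j\le d}\la^{2j}$ with $t\ne0$, and let $P=pI_n$. Every block Kronecker pencil $\cL$ of $P$ with $\e+\eta+1=d$ satisfies
\[
\kappa(\cL)\,\frac{\|\cL\|_F}{\|P\|_F}\ge\frac{d^{3/2}}9 .
\]
\end{theorem}
\begin{proof}
Since $L_\e(1)L_\e(1)^T=\mathrm{tridiag}(-1,2,-1)$, there is a real unit vector $w$ with $\|w^TL_\e(1)\|_2=2\sin(\pi/(2a))\le\pi/a$. For small $\theta>0$, perturb only the $(2,1)$-block by
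\[
\Delta_{21}=-\theta\,\frac{1+\la}2\,\bigl(ww^TL_\e(1)\bigr)\otimes I_n,
\qquad\text{so that}\qquad
\delta\le\frac{\theta\pi\sqrt n}{\sqrt2\,a}.
\]
This multiplies $\det\cL(1)$ by $(1-\theta)^n$ and leaves $\cL(-1)$ unchanged.

Choose a represented polynomial $P+\Delta P$ with $\|\Delta P\|_F\le\beta(\Delta\cL)+\theta^2$. This is $O(\theta)$ by Theorem \ref{thm:main}. The determinants of a polynomial and of its linearization are proportional, and $p(1)=p(-1)$. Hence $X_\pm=\Delta P(\pm1)/p(1)$ satisfy $\det(I+X_+)=(1-\theta)^n\det(I+X_-)$, and so
\[
|\tr(X_+-X_-)|=n\theta+O(\theta^2).
\]
Let $r=\lfloor d/2\rfloor+1$. Then $|p(1)|=\sqrt{r/n}\,\|P\|_F$, and $\Delta P(1)-\Delta P(-1)$ is twice a sum of at most $r$ coefficients of $\Delta P$. Therefore $|\tr(X_+-X_-)|\le2n\|\Delta P\|_F/\|P\|_F$. Letting $\theta\to0$ gives $\kappa(\cL)/\|P\|_F\ge a/(\pi\sqrt{2n})$. It remains to use $a\ge d/2$ and $\|\cL\|_F\ge\sqrt{dn}$.
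\end{proof}

\section{Conclusions and future work}\label{sec:concl}
Up to absolute constants, the worst-case amplification factor of block Kronecker pencils is $\cK$, and their worst-case radius is $1/(d(1+2k\mu))$. For pencils of companion type the corresponding quantities are $\cK_c$ and $1/(d(1+\sqrt k\,\nu))$. After scaling to $\|P\|_F=d^{-1/2}$, every Fiedler pencil attains the smallest order of error growth in $d$ that block Kronecker pencils can guarantee.

We have not optimized the numerical constants, and we have not proved that Theorem \ref{thm:struct} is sharp within each structured class. It would also be useful to have optimal bounds in the spectral norm and for polynomials expressed in other bases.

\appendix
\section{Proof of Lemma \ref{lem:abel}}\label{app:abel}
Put $Q_j=\sum_i\la^{\e-j+k-i}M_{ij}$, so that $\sum_jQ_j=P$. From $K_1R=G$ we get $\la^jR^{(j)}=R^{(0)}+\sum_{l<j}\la^lG^{(l)}$. Summation by parts gives
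\begin{equation}\label{eq:abel}
\la^\e N_2^TMR=\sum_jQ_j\la^jR^{(j)}=PR^{(0)}+\sum_{l=0}^{\e-1}\la^lY_lG^{(l)},\qquad Y_l=\sum_{j>l}Q_j .
\end{equation}
By Lemma \ref{lem:S}, $\|PR^{(0)}\|_F\le\nu\sqrt a\,\|R^{(0)}\|_F\le a\nu\|G\|_F$.

Write $Y_l=Y_l'+Z_l$, where $Y_l'$ collects the terms of degree less than $\e-l$. The polynomial $P-Y_l=\sum_{j\le l}Q_j$ has no such terms. Hence $Y_l'$ is a truncation of $P$, and $\|Y_l'\|_\infty\le\sqrt\e\,\nu$.

The polynomial $Z_l$ is the sum of the terms $\la^{\e-j+k-i+r}[M_r]_{ij}$ with $r\in\{0,1\}$, $j>l$, and $i+(j-l)\le k+r$. There are at most $k(k+1)/2+(k+1)(k+2)/2=b^2$ such terms. Since $1\le j-l\le b$, each block occurs for at most $b$ values of $l$. By the Cauchy--Schwarz inequality, $\sum_l\|Z_l\|_\infty^2\le b^3\mu^2$.

The sum over $l$ in \eqref{eq:abel} therefore has norm at most
\[
\Bigl(\sum_l\|Y_l\|_\infty^2\Bigr)^{1/2}\|G\|_F\le(\e\nu+b^{3/2}\mu)\|G\|_F ,
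\]
which proves the lemma. \qed

\section{Proofs of Theorems \ref{thm:opt} and \ref{thm:optc}}\label{app:ex}
Let $q_\ell=(-1,\dots,-1,0,1,\dots,1)$ be the row vector of length $\ell$ with $\lfloor\ell/2\rfloor$ entries of each sign. The middle zero is present only for odd $\ell$. Its partial sums are $-\min\{i,\ell-i\}$, $1\le i<\ell$. We repeatedly use
\[
1^2+\dots+(h-1)^2+h^2+(h-1)^2+\dots+1^2\ge\tfrac23h^3,
\qquad
\sum_i\frac{x_i^2}{c_i}\ge\frac{(\sum_ix_i)^2}{\sum_ic_i}\quad(c_i>0).
\]

\begin{proof}[Proof of Theorem \ref{thm:opt}]
For $k\ge1$, put $h=\lfloor b/2\rfloor$ and $w=a-h$. Then $h\ge\max\{k/2,\,b/3\}$ and $w\ge a/2\ge h$. For a row vector $f$ of length $w$, let $A(f)$ be the $b\times a$ matrix whose first $h$ rows are $[0,f]$, whose next $h$ rows are $[-f,0]$, and whose remaining row, if any, is zero. Its entries cancel in pairs along the antidiagonals, so $\Lambda_\eta^TA(f)\Lambda_\e=0$.

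\emph{The amplification factor.} Let $A=A(\one^T)$, let $B$ be the matrix with $b$ rows equal to $q_a$, and put $g=\lfloor a/2\rfloor\ge d/5$. Then $\|A\|_F^2=2hw$ and $\|B\|_F^2=2gb$. Define
\[
S=S_A+S_B,\qquad
S_A=\frac{1+\la}2\cdot\frac\mu2\cdot\frac{A}{\|A\|_F},\qquad
S_B=\frac{1+\la}2\cdot\frac\nu{\sqrt{8b}}\cdot\frac{B}{\|B\|_F}.
\]
If $k=0$, take $S_A=\frac\mu4[-1,\la,0,\dots,0]$ instead. In both cases $\|S\|_F\le\mu/\sqrt2$. Only $S_B$ contributes to $p$. Thus $p\ne0$, $p(1)=0$, and $\|p\|_F\le\nu$ by \eqref{eq:EN}.

The row sums of $A$ are $w$ ($h$ times), then $-w$ ($h$ times), and possibly a zero. Its column sums are $-h$ ($h$ times), $0$ ($w-h$ times), and $h$ ($h$ times). Hence
\[
\|\Sigma(A\one)\|_2^2\ge\tfrac23w^2h^3,\qquad
\|\Sigma(A^T\one)\|_2^2\ge\tfrac23h^4w,\qquad
B\one=0,\qquad
\|\Sigma(B^T\one)\|_2^2\ge\tfrac23b^2g^3 .
\]
The contributions of $S_A$ and $S_B$ to $\zeta$ are both entrywise nonpositive. Therefore
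\[
\|\xi\|_2^2\ge\frac{a\,(2k\mu)^2}{384},\qquad
\|\zeta\|_2^2\ge\frac{b^3\mu^2}{324}+\frac{d^2\nu^2}{600}.
\]
These bounds also hold for $k=0$, where $S_A$ contributes $(-\mu/4,0,\dots,0)$ to $\zeta$. Lemma \ref{lem:test}(a) now gives $\kappa(\cL_S)^2\ge\cK^2/(385\cdot925)\ge(\cK/600)^2$.

\emph{The radius.} We construct $S$ with $p=0$ and $\|S\|_F\le\mu/\sqrt2$ that satisfies the hypotheses of Lemma \ref{lem:test}(b) and
\begin{equation}\label{eq:v}
\|v\|_2^2\ge a^3(2k\mu)^2/144^2 .
\end{equation}
If $k=0$, take $S=0$. If $\e=\eta=1$, take $S=\frac\mu3L_1(\la)^T[-1,1]$, for which $|v|=\mu/3$. In all other cases $w\ge2$, so $g'=\lfloor w/2\rfloor\ge a/6$. Take
\[
S=\frac{1+\la}2\cdot\mu\cdot\frac{A(q_w)}{\|A(q_w)\|_F},\qquad\text{where}\quad\|A(q_w)\|_F^2=4hg'.
\]
The row sums of $A(q_w)$ vanish. The vector $A(q_w)u$ consists of $h$ entries $c$, then $h$ entries $-c$, and possibly a zero, with $c\ge g'^2$. So $\|v\|_2^2\ge h^2g'^3\mu^2/6$, which implies \eqref{eq:v}. Lemma \ref{lem:test}(b) gives
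\[
\rho(\cL_S)\le\frac{\sqrt{12+144^2}}{a\,(1+2k\mu)}\le\frac{290}{d\,(1+2k\mu)}.
\]

\emph{Prescribed norms.} Let $k\ge1$ and $\nu\le\sqrt{b/2}\,\mu$. The vectors $\xi,\zeta,v$ depend only on $S(1)$, so we may add multiples of $\la-1$ to $S$. Let $Z$ have ones in the positions $(i,k-i)$, $0\le i\le k$, and zeros elsewhere. The pencil $(\la-1)Z$ is orthogonal, in the Frobenius inner product, to each $S$ constructed above. The norm of its polynomial $p_Z$ is $\sqrt b$ times its own norm.

Choose $t\in\mathbb{R}$ with $\langle p,tp_Z\rangle\ge0$ and $\|p+tp_Z\|_F=\nu$. Then $\|tp_Z\|_F\le\nu$, so
\[
\|S+t(\la-1)Z\|_F^2\le\mu^2/2+\nu^2/b\le\mu^2 .
\]
Finally, add $t'(\la-1)$ to entry $(0,1)$ and subtract it from entry $(1,0)$. This does not change the polynomial, and by continuity some $t'$ makes the norm of the pencil equal to $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optc}]
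We prescribe the path and the values of $S(1)$ on it. Unless stated otherwise, the coefficient of $\la^{d-1}$ in $p$ is zero, so that $\|p\|_F=\|S(1)\|_F$.

\emph{The amplification factor.} Place the entries of $tq_d$ along the path, where $t=\nu/\|q_d\|_2\ge\nu/\sqrt d$. The sum of the first $i$ entries is $-t\min\{i,d-i\}$. It is an entry of $\xi$ if the $i$th step goes down, and an entry of $\zeta$ otherwise. In increasing order, the numbers $\min\{i,d-i\}$ are $\lceil j/2\rceil$, $1\le j<d$. Choose the path whose $k$ downward steps receive the largest of them, all of which are at least $a/2$. Since $\e\ge d/3$,
\[
\|\xi\|_2^2\ge\frac{ka^2\nu^2}{4d}\ge\frac{ka\nu^2}8,\qquad
\|\zeta\|_2^2\ge\frac{\e^3\nu^2}{12d}\ge\frac{d^2\nu^2}{324}.
\]
Lemma \ref{lem:test}(a) gives $\kappa(\cL_S)\ge(1+\sqrt k\,\nu)(\sqrt b+d\nu)/\sqrt{9\cdot325}\ge\cK_c/55$.

\emph{The radius.} If $k=0$, apply Lemma \ref{lem:test}(b) to $S=\frac\nu{\sqrt2}[\la-1,0,\dots,0]$. Let $k\ge1$. Since $d\ge4$, we have $a\ge3$ and $g=\lfloor(a+1)/4\rfloor\ge a/6$. Use the path that makes all its downward steps in column $2g-1$, and put $t=\nu/(2\sqrt g)$. Place $tq_{2g}$ in row $0$, columns $0,\dots,2g-1$. Place $-tq_{2g}$ in row $k$, columns $2g-1,\dots,4g-2$. All other entries are zero.

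Then $S(1)\one=0$ and $S(1)u=tg^2[1,0,\dots,0,-1]^T$. Thus $\|v\|_2^2=kg^3\nu^2/4\ge ka^3\nu^2/864$, and Lemma \ref{lem:test}(b) gives
\[
\rho(\cL_S)\le\frac{\sqrt{876}}{a\,(1+\sqrt k\,\nu)}\le\frac{60}{d\,(1+\sqrt k\,\nu)}. \qedhere
\]
\end{proof}

\end{document}
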